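# A short elementary proof of the central limit theorem for the Quicksort error term

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Y_n$ be the normalized number of comparisons used by Quicksort and let $Y$ be its almost sure limit. Neininger proved that $\sqrt{n/(2\log n)}\,(Y_n-Y)$ is asymptotically standard normal. We prove this from scratch by applying one counting identity to three functions and then telescoping a characteristic function. The proof uses no probability metric, no complex analysis, no martingale central limit theorem and no earlier estimate for Quicksort or random trees. The same computation shows that the rate of convergence is exactly of order $1/\log n$.

## 1. Introduction

Let $U_1,U_2,\dots$ be independent and uniform on $[0,1]$. Let $K_n$ be the number of key comparisons that Quicksort uses on $(U_1,\dots,U_n)$, where the first element of each list is the pivot and partitioning preserves the order within the sublists. Set $K_0=0$. Régnier [10] showed that
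$$Y_n=\frac{K_n-\mathbb E K_n}{n+1}$$
is a martingale that converges almost surely and in $L_2$ to a limit $Y$. For $n\ge2$ put
$$s_n=\sqrt{\frac{2\log n}{n}},\qquad X_n=\frac{Y_n-Y}{s_n}.$$

**Theorem 1** (Neininger [9]). *As $n\to\infty$, $X_n$ converges in distribution to a standard normal random variable $\mathcal N$.*

### Previous proofs

We know of four proofs.

* **Neininger [9]** uses the contraction method in the Zolotarev metric. He starts from a pathwise recursion for $Y_n-Y$ and the exact value of $\|Y_n-Y\|_2$, both due to Bindjeme and Fill [1].
* **Fuchs [4]** uses the method of moments, and so determines the asymptotics of moments of every order.
* **Grübel and Kabluchko [5]** embed the problem in a branching random walk and prove a functional limit theorem in a space of analytic functions. They obtain a stronger, conditional mode of convergence.
* **Sulzbach [11]** gives what we consider the simplest of the four. He applies Heyde's central limit theorem for martingale tail sums [7]. Its hard hypothesis is the concentration of the conditional variances. To verify it, he expresses these variances through derivatives at $z=1$ of the normalized profile polynomial of the search tree. He then invokes the theorem that these random polynomials almost surely converge uniformly in a complex neighbourhood of $1$. For binary search trees that theorem is due to Chauvin, Drmota and Jabbour-Hattab [2]. Sulzbach also treats other trees and proves a law of the iterated logarithm.

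### What is new

Section 2 is a complete proof of Theorem 1. Like Sulzbach, we work with the increments of Régnier's martingale. The new point is that the hard step needs no theory of profiles. The conditional variance satisfies an exact one-step recursion, equation (6), which shows directly that it equals $2\log n+O(1)$ in $L_2$.

This estimate is strong enough that Heyde's theorem can be replaced by a telescoping sum. We also do not need the mean or variance of $K_n$, the Bindjeme–Fill formula, or the distribution of the insertion depth. The only limit theorems used, apart from dominated convergence, are the convergence of $L_2$-bounded martingales and Lévy's continuity theorem.

The other ingredients are classical. Step 1 is Régnier's observation. Step 2 is the usual computation of the expected profile at one real point (see [8]). Step 3 is in the spirit of Welford's update formula for a sample variance [12]. Step 4 is the Lindeberg–Lévy argument behind martingale central limit theorems (see [6]).

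Section 3 is not needed for Theorem 1. It recovers the corollary of [9] on the $L_3$-distance, and proves a sharp rate of convergence that appears to be new.

## 2. Proof of Theorem 1

Insert $U_1,U_2,\dots$ successively into a binary search tree. After $k$ insertions the tree has $k+1$ empty positions, which we call *leaves*, one for each gap determined by $U_1,\dots,U_k$. Initially there is one leaf, of depth $0$. The key $U_k$ lands in a leaf of some depth $D_k$, and this leaf is replaced by two leaves of depth $D_k+1$. The pivots with which Quicksort compares $U_k$ are exactly its $D_k$ ancestors. Hence $K_n=D_1+\dots+D_n$.

Write $\langle f\rangle_k$ for the average of $f(\text{depth})$ over the $k+1$ leaves present after $k$ insertions. The replacement rule says that, for every outcome and every function $f$,
$$(k+1)\langle f\rangle_k=k\langle f\rangle_{k-1}+2f(D_k+1)-f(D_k).\tag{1}$$

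Let $\mathcal F_k$ be the $\sigma$-field generated by the relative order of $U_1,\dots,U_k$, not by their values. Since all $k!$ orders are equally likely, given $\mathcal F_{k-1}$ the key $U_k$ lands in each of the $k$ leaves with equal probability. Thus $\mathbb E[f(D_k)\mid\mathcal F_{k-1}]=\langle f\rangle_{k-1}$.

Let $a_k$ and $v_k$ be the empirical mean and variance of the $k+1$ leaf depths, and put $\delta_k=D_k-a_{k-1}$. Then $a_0=v_0=0$ and
$$\mathbb E[\delta_k\mid\mathcal F_{k-1}]=0,\qquad \mathbb E[\delta_k^2\mid\mathcal F_{k-1}]=v_{k-1}.\tag{2}$$
We now apply (1) to three functions. All implied constants are absolute.

### Step 1. The increments

For $f(d)=d$, identity (1) reads $(k+1)a_k=ka_{k-1}+D_k+2$. Summing gives $(n+1)a_n=K_n+2n$, so $Y_n=a_n-\mathbb Ea_n$. The same identity and $\mathbb E\delta_k=0$ give
$$a_k-a_{k-1}=\frac{\delta_k+2}{k+1},\qquad \xi_k:=Y_k-Y_{k-1}=\frac{\delta_k}{k+1}.\tag{3}$$
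By (2), $(Y_k)$ is a martingale.

### Step 2. A crude moment bound

For $f(d)=(5/4)^d$ we have $2f(d+1)-f(d)=\frac32f(d)$. Put $m_k=\mathbb Ef(D_k)=\mathbb E\langle f\rangle_{k-1}$. Taking expectations in (1) gives $(k+1)m_{k+1}=(k+\frac32)m_k$. Since $m_1=1$,
$$m_k=\prod_{j=2}^k\Big(1+\frac1{2j}\Big)\le\exp\Big(\sum_{j=2}^k\frac1{2j}\Big)\le\sqrt k .$$
As $d^4=O((5/4)^d)$, it follows that $\mathbb ED_k^4=O(\sqrt k)$. Since $a_{k-1}=\mathbb E[D_k\mid\mathcal F_{k-1}]$, we obtain
$$\|\delta_k\|_4\le2\|D_k\|_4=O(k^{1/8}).\tag{4}$$

### Step 3. The conditional variance

We claim that
$$\|v_{k-1}-2\log k\|_2=O(1).\tag{5}$$
Apply (1) to $f(d)=(d-a_{k-1})^2$. Here $\langle f\rangle_{k-1}=v_{k-1}$ and $\langle f\rangle_k=v_k+(a_k-a_{k-1})^2$, so
$$(k+1)\big(v_k+(a_k-a_{k-1})^2\big)=kv_{k-1}+\delta_k^2+4\delta_k+2 .$$
Put $\eta_k=\delta_k^2-v_{k-1}+4\delta_k$. By (3), the last identity becomes
$$v_k-v_{k-1}=\frac{2}{k+1}+\frac{\eta_k}{k+1}-\frac{(\delta_k+2)^2}{(k+1)^2}.\tag{6}$$
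Sum (6) over $k=1,\dots,n$ and consider the three terms on the right.

* The first terms add up to $2\log(n+1)+O(1)$.
* The second terms are martingale differences by (2), hence orthogonal. By (4) their squared $L_2$-norms are $O(k^{-3/2})$, which is summable.
* By (4) the third terms have $L_2$-norms $O(k^{-7/4})$, which is also summable.

This proves (5). In particular $\sum_k\mathbb E\xi_k^2=\sum_k\mathbb Ev_{k-1}/(k+1)^2<\infty$, which reproves that $Y_n$ converges almost surely and in $L_2$.

### Step 4. Telescoping

Fix $n\ge2$ and $\theta\in\mathbb R$. For $k>n$ put
$$w_k=2\log k,\qquad c_k=\frac{\theta^2w_k}{2(k+1)^2}.$$
For $k\ge n$ put
$$Z_k=\exp\Big(i\theta(Y_k-Y_n)-\sum_{j>k}c_j\Big).$$
Then $|Z_k|\le1$, $Z_n=\exp(-\sum_{k>n}c_k)$, and $Z_k\to e^{i\theta(Y-Y_n)}$ almost surely.

The difference $Z_k-Z_{k-1}$ equals $e^{i\theta\xi_k}-e^{-c_k}$ times the factor $\exp(i\theta(Y_{k-1}-Y_n)-\sum_{j>k}c_j)$. This factor is $\mathcal F_{k-1}$-measurable and has modulus at most $1$. Therefore
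$$|\mathbb EZ_k-\mathbb EZ_{k-1}|\le\mathbb E\,\Big|\mathbb E[e^{i\theta\xi_k}\mid\mathcal F_{k-1}]-e^{-c_k}\Big| .$$

By Taylor's formula and (2), the conditional expectation on the right differs from $1-\theta^2v_{k-1}/(2(k+1)^2)$ by at most $\mathbb E[|\theta\xi_k|^3\mid\mathcal F_{k-1}]$. Also $e^{-c_k}$ differs from $1-c_k$ by at most $c_k^2$. Summing over $k>n$ gives
$$\big|\mathbb Ee^{i\theta(Y-Y_n)}-\mathbb EZ_n\big|\le\sum_{k>n}\Big(\frac{\theta^2\,\mathbb E|v_{k-1}-w_k|}{k^2}+\frac{|\theta|^3\,\mathbb E|\delta_k|^3}{k^3}+\frac{\theta^4\,\mathbb Ew_k^2}{k^4}\Big).\tag{7}$$

Now fix $t\in\mathbb R$ and take $\theta=-t/s_n$. By (5) and (4), the right side of (7) is
$$O\Big(\frac{\theta^2}{n}+\frac{|\theta|^3}{n^{13/8}}+\frac{\theta^4\log^2n}{n^3}\Big)=O\Big(\frac{t^2}{\log n}+\frac{|t|^3}{n^{1/8}}+\frac{t^4}{n}\Big),$$
which tends to $0$. Comparison with an integral gives
$$\sum_{k>n}\frac{2\log k}{(k+1)^2}=s_n^2+O(1/n),\tag{8}$$
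so $\sum_{k>n}c_k\to t^2/2$ and $Z_n\to e^{-t^2/2}$. Hence $\mathbb Ee^{itX_n}\to e^{-t^2/2}$ for every $t$. Lévy's continuity theorem completes the proof. $\qquad\blacksquare$

## 3. Two by-products

### The $L_3$-distance

**Corollary 2** (Neininger [9]). *As $n\to\infty$,*
$$\|Y_n-Y\|_3\sim\frac{2}{\pi^{1/6}}\sqrt{\frac{\log n}{n}}.$$

*Proof.* For $k\ge n$ let $q_k=\mathbb E(Y_k-Y_n)^4$. These numbers are finite, and nondecreasing in $k$ by Jensen's inequality. Apply the inequality
$$(x+y)^4\le x^4+4x^3y+8x^2y^2+3y^4$$
with $x=Y_{k-1}-Y_n$ and $y=\xi_k$. By (2) and the Cauchy–Schwarz inequality,
$$q_k-q_{k-1}\le\frac{8\sqrt{q_{k-1}}\,\|v_{k-1}\|_2}{k^2}+\frac{3\,\mathbb E\delta_k^4}{k^4}.$$
Summing over $n<k\le N$ and using (4) and (5) gives $q_N=O(s_n^2\sqrt{q_N}+n^{-5/2})$. Hence $q_N=O(s_n^4)$ uniformly in $N$, and Fatou's lemma gives $\sup_n\mathbb EX_n^4<\infty$. So $|X_n|^3$ is uniformly integrable, and Theorem 1 yields $\|X_n\|_3\to\|\mathcal N\|_3=\sqrt2\,\pi^{-1/6}$. $\qquad\blacksquare$

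### The exact rate of convergence

Let $\Phi$ and $\varphi$ be the standard normal distribution function and density, and let $\gamma$ be Euler's constant.

**Theorem 3.** *Uniformly in $x\in\mathbb R$,*
$$\mathbb P(X_n\le x)=\Phi(x)+\frac{3-2\gamma}{4\log n}\,x\varphi(x)+O\Big(\frac1{\log^2n}\Big).$$
*In particular, the Kolmogorov distance between $X_n$ and $\mathcal N$ is of exact order $1/\log n$.*

For this theorem only, we quote two results.

**(a) Esseen's smoothing inequality** [3, Section XVI.3]. Let $F$ and $G$ be distribution functions with mean zero and characteristic functions $\hat F$ and $\hat G$. If $|G'|\le M$, then for every $T>0$,
$$\sup_x|F(x)-G(x)|\le\frac1\pi\int_{-T}^T\frac{|\hat F(t)-\hat G(t)|}{|t|}\,dt+\frac{24M}{\pi T}.$$

**(b) The Bindjeme–Fill formula** [1]. With $H_n=\sum_{k=1}^n1/k$,
$$\mathbb E(Y_n-Y)^2=\frac1{n+1}\Big(2H_n+1+\frac6{n+1}\Big)-4\sum_{k>n}\frac1{k^2}.$$
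It implies $\mathbb EX_n^2=1+(2\gamma-3)/(2\log n)+O(1/n)$. We use it only to identify the constant.

*Proof of Theorem 3.* We repeat Step 4 with a better prediction of $v_{k-1}$, namely
$$w_k=v_n+\sum_{j=n+1}^{k-1}\frac2{j+1}\qquad(k>n).$$
These variables are nonnegative, $\mathcal F_n$-measurable and at most $v_n+2\log k$. So the derivation of (7) applies unchanged. Summing (6) from $n+1$ to $k-1$ and using the bounds of Step 3 gives
$$\|v_{k-1}-w_k\|_2=O(n^{-1/4})\quad\text{uniformly in }k>n.\tag{9}$$
Together with (5), this gives $\|w_k-2\log k\|_2=O(1)$.

Put $V_n=s_n^{-2}\sum_{k>n}w_k/(k+1)^2$. Then (7), with $\theta=-t/s_n$, yields
$$\big|\mathbb Ee^{itX_n}-\mathbb Ee^{-t^2V_n/2}\big|=O\big(n^{-1/8}(t^2+t^4)\big)\quad\text{for all }t\in\mathbb R .$$
Here $\mathbb Ee^{-t^2V_n/2}$ is the characteristic function of $\sqrt{V_n}\,\mathcal N$, with $\mathcal N$ independent of $V_n$. Since $w_k\ge\frac12$ for $k>2n$, we have $V_n\ge c/\log n$ for an absolute constant $c>0$. Hence $\sqrt{V_n}\,\mathcal N$ has a continuous density of size $O(\sqrt{\log n})$. Applying (a) with $T=n^{1/40}$ gives
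$$\sup_x\big|\mathbb P(X_n\le x)-\mathbb E\,\Phi\big(x/\sqrt{V_n}\big)\big|=O\big(n^{-1/40}\sqrt{\log n}\big).\tag{10}$$

Next, uniformly in $x\in\mathbb R$ and $v>0$,
$$\Phi(x/\sqrt v)=\Phi(x)-\tfrac12x\varphi(x)(v-1)+O\big((v-1)^2\big).\tag{11}$$
For $v\ge\frac12$ this is Taylor's formula: the second derivative in $v$ is $(3y-y^3)\varphi(y)/(4v^2)$ with $y=x/\sqrt v$, which is bounded. For $v<\frac12$ it holds because $(v-1)^2\ge\frac14$ and the other terms are bounded.

By (8) and $\|w_k-2\log k\|_2=O(1)$, we have $\|V_n-1\|_2=O(1/\log n)$. Finally, orthogonality of the increments gives $\mathbb EX_n^2=s_n^{-2}\sum_{k>n}\mathbb Ev_{k-1}/(k+1)^2$. So (9) and (b) give
$$\mathbb EV_n-1=\frac{2\gamma-3}{2\log n}+O(n^{-1/4}).$$
Put $v=V_n$ in (11), take expectations, and combine the result with (10). $\qquad\blacksquare$
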